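\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}

\title{Truthful and Collusion-Resistant Transaction Fee Mechanisms\\ from Competing Block Producers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
With one block producer and finite blocks, no non-trivial transaction fee mechanism is at once truthful for users (DSIC), incentive-compatible for the producer, and immune to off-chain agreements (OCA-proof). We determine when competition removes this impossibility in the leaderless model of Garimidi, Heimbach, and Roughgarden. For $m\ge 3$ producers with blocks of size $k$, our results are:
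\begin{itemize}
\item If every transaction can be included by at least two producers and $k>4m$, there is a deterministic, prior-free mechanism that has all three properties exactly. Moreover, \emph{every} correlated equilibrium among the producers yields the Vickrey outcome.

\item The mechanism obtains a $1-4m/k$ fraction of the optimal welfare, up to an arbitrarily small additive term. When all producers can include all transactions, $k>4$ suffices and the fraction is $1-4/k$.

\item Two producers per transaction are necessary. If one producer can have exclusive order flow, the single-leader impossibility returns. In general, a welfare loss of order $m/k$ is also necessary.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Transaction Fee Mechanisms}

Block space is sold through an auction, the \emph{transaction fee mechanism (TFM)}, whose auctioneer cannot be trusted. A block producer (BP) can ignore bids, invent bids of its own (\emph{shills}), and make deals with users off-chain. Roughgarden~\cite{Rou21} therefore asked for a TFM with three properties. Truthful bidding should be a dominant strategy (DSIC). The BP should want to follow the protocol. And the BP and the users should have nothing to gain, as a group, from an off-chain agreement (OCA-proofness).

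Once blocks are congested, each familiar design misses one of these goals. A first-price auction is not DSIC. A second-price auction invites the BP to raise the price with a shill. Burning the fees removes that temptation, but makes it attractive to settle off-chain. Chung, Roughgarden, and Shi~\cite{CRS24} proved that this pattern is unavoidable: with finite blocks, no non-trivial truthful TFM has all three properties. Their theorem concerns a single BP that controls the whole block.

\subsection{Leaderless Blockchain Protocols}

In DAG-based and other multi-proposer protocols, several BPs contribute blocks at the same time. One hope for these protocols is that BPs who compete will treat users better than a monopolist does. Garimidi, Heimbach, and Roughgarden~\cite{GHR25} introduced a model of TFMs for this setting. They call a TFM \emph{strongly BPIC} if the intended behavior is the Pareto-dominant Nash equilibrium among the BPs. They showed that a first-price auction with equal sharing (FPA-EQ) is strongly BPIC and obtains a $1-1/e$ fraction of the optimal welfare, provided the BPs coordinate on that equilibrium.

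FPA-EQ is not DSIC, and the evidence in~\cite{GHR25} suggests that truthfulness is out of reach. A single leader is a special case of the model, so the known impossibility results apply to any TFM that must handle every case. In addition, their Theorem~3.1 states that a DSIC and strongly BPIC TFM has worst-case welfare ratio zero. However, the first obstacle involves no competition, and the second comes from valuations that lie below a reserve price. This leaves the basic question open:
\begin{quote}
\emph{When block producers actually compete, can one TFM be truthful, incentive-compatible for the producers, OCA-proof, and nearly efficient?}
\end{quote}

\subsection{Our Contributions}

The answer is yes, and very little competition is needed.
\begin{itemize}
\item We construct a TFM, \emph{VCG with witnesses (VCG-W)}, for $m\ge3$ BPs. Whenever each transaction can be included by at least two BPs, it is DSIC, OCA-proof, and strongly BPIC (Theorem~\ref{t:main}). It is deterministic, uses no prior or bound on valuations, and needs no cryptography beyond signed transactions.

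\item VCG-W needs no assumption about which equilibrium the BPs select. Every pure, mixed, or correlated equilibrium of their game produces the Vickrey allocation and prices. No coalition of fewer than $m$ BPs can gain more than an arbitrarily small amount by changing its blocks.

\item With blocks of size $k$, VCG-W obtains a $1-4m/k$ fraction of the optimal welfare, less an arbitrarily small additive term. The fraction is $1-4/k$ if all BPs can include all transactions.

\item We prove matching negative results. A TFM with the three properties cannot serve a market of users who are tied to one BP (Theorem~\ref{t:exclusive}). With two BPs per transaction, it must in general lose an $\Omega(\min\{1,m/k\})$ fraction of the welfare (Theorem~\ref{t:loss}).
\end{itemize}

The starting point is simple. A losing bid that appears in two blocks is not the private invention of one BP, so it can be used to set a price. This stops unilateral manipulation, but leaves many bad equilibria. For example, all BPs could name a high genuine bid as the price and fill the unsold space with shills. They could also pretend not to see one another's customers, or leave out valuable transactions that do not affect the price. The main work is to eliminate all such equilibria while using almost all of the block space for distinct transactions. VCG-W does so by letting any BP \emph{dissent}. A lone dissenter keeps essentially the profit it would make at the price quoted by the others, and it earns a small bounty if it proves that the market did not clear.

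Our results rely on two features of the model of~\cite{GHR25}. The BPs have complete information, and a BP that has seen the bids can add shills only to its own block. Some restriction of the second kind is necessary (Proposition~\ref{p:timing}). For the case in which all BPs can include all transactions, we also show that posing as a user \emph{before} seeing the bids is unprofitable, under an elasticity condition that weakens as $m$ grows (Proposition~\ref{p:broadcast}).

\subsection{Related Work}

\paragraph{Single-leader TFMs.}
The three desiderata come from Roughgarden~\cite{Rou21}. Their incompatibility is due to Chung et al.~\cite{CRS24}, and a special case was proved independently by Gafni and Yaish~\cite{GY24}. The ways around it in~\cite{CRS24} relax one of the requirements, for instance to a Bayesian notion. Chung and Shi~\cite{CS23} had earlier proved an impossibility for the stronger requirement of side-contract-proofness, which VCG-W does not satisfy. Shi et al.~\cite{SCW23} and Zhang et al.~\cite{ZPW26} let a committee run the TFM by multi-party computation. Their positive results for congested blocks use posted prices with random rationing, and so do not select the most valuable transactions. Auctioneers who use shills are also studied in~\cite{AL20,KKR25}.

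\paragraph{Economics of multiple proposers.}
The closest work is~\cite{GHR25}, whose model we use. Fox et al.~\cite{FPR23}, Stouka et al.~\cite{SMT25}, and Saraf et al.~\cite{SKWE26} study how several proposers affect the cost of censorship. Milionis and Babel~\cite{MB26} analyze pay-your-bid mechanisms with endogenous routing, and show that paying per inclusion is efficient in a large-market limit with i.i.d.\ valuations. To our knowledge, no earlier multi-proposer TFM has all three properties under congestion.

\paragraph{Implementation theory and matching markets.}
Making every equilibrium produce a desired outcome is the subject of implementation theory. We borrow from Maskin~\cite{Mas99} the pattern of a consensus that one agent may challenge, with an open-ended contest that destroys the remaining equilibria. Our contest is a Bertrand game, whose correlated equilibria were studied by Jann and Schottm\"uller~\cite{JS15}. Rewarding agents who refute a false claim is familiar from implementation with evidence~\cite{BL12,KT12,BCS21}, and implementation in correlated equilibrium is considered in~\cite{CEI25}. These general mechanisms do not apply directly here. A block is too small to describe the state, transactions can be fabricated, and rewards must come out of fees. The link between minimum competitive prices and VCG payments is classical~\cite{Leo83,DGS86}.

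\section{The Model}

We follow~\cite{GHR25} and point out where our definitions differ.

\subsection{The Players}

There is a set $J=\{1,\dots,m\}$ of BPs and a finite set $I$ of users. User $i$ has one transaction, a private valuation $v_i\ge0$, and quasi-linear utility. BP $j$ is able to include the users in a set $S_j\subseteq I$. The \emph{audience} of user $i$ is the non-empty set $N(i)=\{j: i\in S_j\}$.

A TFM is designed for a family $\N$ of possible audiences. It must work in every \emph{instance}, that is, for any number of users with any valuations and with audiences in $\N$. We call $\N$ \emph{non-exclusive} if each of its members contains at least two BPs. The \emph{BP-symmetric setting} is the case $\N=\{J\}$.

\subsection{The Game}

First the users submit bids $b_i\ge0$. Then the BPs, who know the bids and audiences, simultaneously choose blocks. A \emph{block} has $k$ slots. A slot holds one transaction with its bid, or one number, together with a tag from a fixed finite set.\footnote{In~\cite{GHR25} a block is a plain set of transactions. We charge a full slot for a number, as if it were the bid of a transaction that is never confirmed. Our negative results allow tags and numbers too, so these alone do not help a single leader.} A block is \emph{feasible} for $j$ if each of its transactions belongs to $S_j$ or is a shill created by $j$. An \emph{allocation} is a profile of feasible blocks. In particular, a transaction that appears in two blocks belongs to a user. When we consider deviations by a coalition, we also let its members share shills.

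The payoff of a BP is its revenue minus the payments made by its shills. For fixed bids, a \emph{correlated equilibrium} is a distribution over allocations in which no BP can raise its expected payoff by replacing its block with a measurable function of that block. Pure and mixed Nash equilibria are special cases.

\subsection{Transaction Fee Mechanisms}

A TFM has an \emph{inclusion rule}, which recommends an \emph{intended allocation} given the bids and audiences. It also has three rules that are enforced on-chain: a \emph{confirmation rule}, a \emph{payment rule}, and a \emph{distribution rule} that sets each BP's revenue. The on-chain rules see only the blocks and are invariant under renaming transactions. Thus they cannot recognize a shill as such.

All rules are deterministic. A confirmed transaction pays between zero and its bid, and an unconfirmed one pays nothing. Revenues are nonnegative and sum to at most the total payment. The difference is the \emph{burn}.

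\subsection{Incentive Compatibility}

\paragraph{Users.}
A TFM is \emph{DSIC} if bidding $b_i=v_i$ is a dominant strategy when the BPs follow the inclusion rule.

\paragraph{Off-chain agreements.}
The \emph{joint utility} of all users and BPs equals the total value of the confirmed users minus the burn. A TFM is \emph{OCA-proof} if truthful bids and the intended allocation maximize joint utility over all choices of bids, shills, and blocks. This property is called global SCP in~\cite{CRS24}. It implies OCA-proofness in the sense of~\cite{Rou21}.

\paragraph{Block producers.}
Two allocations are \emph{equivalent} if they confirm the same multi-set of positive bids and give each BP the same payoff.\footnote{The definition in~\cite{GHR25} omits the second requirement, which is automatic for shill-free allocations of FPA-EQ. For a DSIC mechanism it is essential: otherwise an equilibrium that overcharges the right winners would count as the intended one. It strengthens our positive result and is used in our negative results.} A TFM is \emph{BPIC} if the intended allocation is always a Nash equilibrium among the BPs. It is \emph{strongly BPIC} if, in addition, every pure Nash equilibrium is equivalent to or Pareto dominated by the intended allocation. We will achieve a stronger property.

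\begin{definition}[Fully BPIC]
A TFM is \emph{fully BPIC} if it is BPIC and, for all bids, every correlated equilibrium produces an allocation equivalent to the intended one with probability~$1$.
\end{definition}

\subsection{Approximate Welfare Guarantees}

The \emph{welfare} of an allocation is the total value of the confirmed users. Our benchmark $\OPT$ is the largest total value of a set of users that can be placed in the $m$ blocks, respecting audiences and using all $k$ slots of each block. Any slot that a TFM spends on other data counts against it.

\section{VCG-W: A DSIC, OCA-Proof, and Fully BPIC TFM}\label{s:main}

\subsection{What Is Out of Reach?}

We begin with three limits. The first says that the single-leader impossibility survives wherever one BP has users to itself, however many other BPs there are.

\begin{theorem}[Exclusive Order Flow Cannot Be Served]\label{t:exclusive}
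Suppose $\{j\}\in\N$. A DSIC, OCA-proof, and strongly BPIC TFM confirms no user in any instance in which all users have audience $\{j\}$.
\end{theorem}

DSIC and OCA-proofness force the BPs' revenue to depend on the highest losing bid. If that bid appears in at most one block, the same equilibrium can be played when the bidder does not exist, with a shill in its place. This equilibrium pays the BPs more than the intended one. A price-setting bid must therefore appear in two blocks, which is impossible for an exclusive user.

The same reasoning shows that a BP that shares a separate market with each of the others may have to carry $m-1$ losing bids.

\begin{theorem}[A Loss of Order $m/k$ Is Necessary]\label{t:loss}
Suppose $m\ge2$ and $\N$ contains $\{1,j\}$ for $j=2,\dots,m$. For every DSIC, OCA-proof, and strongly BPIC TFM, there are instances with arbitrarily large $\OPT$ in which truthful bids and the intended allocation give welfare at most
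\[
\left(1-\frac13\min\left\{1,\frac{m-1}{k}\right\}\right)\OPT .
\]
\end{theorem}

Finally, the order of moves in the model cannot be dispensed with.

\begin{prop}[Bidding Must Close First]\label{p:timing}
For every DSIC and OCA-proof TFM that ever confirms a user, there is an instance in which some BP would gain by submitting one more bid as a user.
\end{prop}

All three statements are proved in Appendix~\ref{a:lower}. The best we can hope for is thus a TFM for non-exclusive audiences that loses an $O(m/k)$ fraction of the welfare.

\subsection{The Target: Vickrey Outcomes}

Fix a \emph{base fee} $r>0$ and an integer \emph{quota} $q\ge1$. A transaction is \emph{eligible} if its bid exceeds $r$. An \emph{assignment} $A=(A_1,\dots,A_m)$ consists of disjoint sets $A_j\subseteq S_j$ of at most $q$ eligible users each. Its \emph{surplus} is the sum of $b_i-r$ over the assigned users. Let $\Phi$ be the maximum surplus, and let $\Phi_{-i}$ be the maximum surplus without user $i$.

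An assignment $A$ and a price vector $P\in[r,\infty)^m$ are \emph{competitive} if:
\begin{itemize}
\item[(C1)] $|A_j|=q$ whenever $P_j>r$;
\item[(C2)] if $i\in A_j$, then $P_j\le b_i$, and $P_j\le P_h$ for all $h\in N(i)$;
\item[(C3)] if $i$ is unassigned, then $b_i\le P_h$ for all $h\in N(i)$.
\end{itemize}
A \emph{chain to $j$} is a sequence $i_0,j_0,i_1,j_1,\dots,i_s,j_s=j$ of distinct users and distinct BPs with the following properties. User $i_0$ is unassigned, and $i_a\in A_{j_{a-1}}$ for $a\ge1$. For every $a\ge0$, we have $j_a\in N(i_a)$ and $P_{j_a}=b_{i_0}$. A chain shows that a vacancy at $j$ would let a loser with bid $P_j$ enter, by moving each $i_a$ to $j_a$.

\begin{definition}[Vickrey Outcome]
A \emph{Vickrey outcome} is a competitive pair $(A,P)$ that has a chain to every BP $j$ with $P_j>r$.
\end{definition}

The next lemma is a form of classical results~\cite{Leo83,DGS86}. Appendix~\ref{a:vickrey} contains a proof.

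\begin{lemma}[Vickrey Outcomes Are VCG Outcomes]\label{l:vickrey}
For all bids:
\begin{itemize}
\item[(a)] a Vickrey outcome exists;
\item[(b)] all Vickrey outcomes have the same price vector, denoted by $p$;
\item[(c)] in a Vickrey outcome, $A$ maximizes surplus, and $b_i-p_j=\Phi-\Phi_{-i}$ for every $i\in A_j$;
\item[(d)] all Vickrey outcomes assign the same multi-set of bids.
\end{itemize}
\end{lemma}

\subsection{The VCG-W TFM}\label{ss:mech}

Let $\N$ be non-exclusive. The parameters of VCG-W are the base fee $r>0$ and a \emph{bounty cap} $\gamma\in(0,r)$. Both may be arbitrarily small. The quota is $q=k-4m$, which we assume is positive. We write $x^+$ for $\max\{x,0\}$.

\paragraph{Blocks.}
The block of BP $j$ lists a set $A_j$ of at most $q$ eligible transactions, which we say that $j$ \emph{sells}. The rest of the block has one of two forms.
\begin{itemize}
\item An \emph{assenting} block carries a \emph{quote} $(P,n)\in[r,\infty)^m\times\{0,\dots,q\}^m$. It also carries up to $2m$ \emph{exhibits}, which are transactions tagged either \emph{witness} or \emph{echo}. The sales must match the quote: all of them bid at least $P_j$, exactly $n_j$ of them bid more than $P_j$, and $|A_j|=q$ if $P_j>r$.
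\item A \emph{dissenting} block carries one number $\eps\in(0,1]$, its \emph{ask}.
\end{itemize}
A block of any other form is read as a dissenting block with no sales and ask $1$.

A set of BPs \emph{agrees} if they all assent, their quotes are equal, and their sales are pairwise disjoint. An allocation is \emph{certified} if $J$ agrees on a quote $(P,n)$ and the blocks \emph{document} a chain to every $j$ with $P_j>r$. This means that there is a sequence $i_0,j_0,\dots,i_s,j_s=j$ of distinct transactions and distinct BPs such that:
\begin{itemize}
\item $i_0$ is sold by nobody, and is a witness in the block of $j_0$ and in at least one other block;
\item for $a\ge1$, $i_a$ is sold by $j_{a-1}$ and echoed by $j_a$;
\item $P_{j_a}=b_{i_0}$ for all $a$.
\end{itemize}

\paragraph{Confirmation rule.}
The confirmed transactions are $T=\bigcup_j A_j$.

\paragraph{Payment rule.}
In a certified allocation, each transaction in $A_j$ pays $P_j$. In any other allocation, each confirmed transaction pays its bid.

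\paragraph{Distribution rule.}
In a certified allocation, BP $j$ receives $(P_j-r)|A_j|$. In any other allocation, only the \emph{low dissenter} is paid. This is the dissenter whose ask is strictly below all other asks, if there is one.

To define its revenue, set $\rho_j=P_j$ if $J\sm\{j\}$ agrees on a quote $(P,n)$, and $\rho_j=r$ otherwise. For a set $X$ of transactions, let
\[
\Pi_j(X)=(\rho_j-r)\cdot|\{i\in X: b_i\ge\rho_j\}| .
\]
This is the profit from offering $X$ the price $\rho_j$, a price that $j$ cannot influence. Let $D_j$ be the set of transactions that bid more than $\rho_j$, are sold by no BP other than $j$, and are either sold by $j$ or echoed by another BP. The dissent of $j$ is \emph{upheld} if $J\sm\{j\}$ does not agree, or if it agrees on $(P,n)$ and one of the following holds:
\begin{itemize}
\item[(U1)] some sale of $j$ is also sold by a BP $h$ with $P_h>P_j$;
\item[(U2)] $|D_j|>n_j$;
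\item[(U3)] $n_j=q$ and no member of $D_j$ is echoed by another BP.
\end{itemize}
Let $\beta$ be the highest bid in $T$, or $0$ if $T$ is empty. A low dissenter $j$ with ask $\eps$ receives
\[
\begin{cases}
\Pi_j(A_j)+\eps\cdot\min\{\gamma,(\beta-\rho_j)^+\} & \text{if its dissent is upheld,}\\
(1-\eps^2)\,\Pi_j(A_j) & \text{otherwise.}
\end{cases}
\]
We call the extra term in the first line the \emph{bounty}.

Condition (U1) says that $j$ could serve a user more cheaply than its present seller does. Condition (U2) says that $j$ faces more demand than the quote admits. A BP with $n_j=q$ cannot show extra demand through its own sales alone. It needs another BP to vouch for one of its customers with an echo, and (U3) lets it complain if none does.

\paragraph{Inclusion rule.}
Choose a Vickrey outcome $(A,p)$ by a fixed rule, and let $n_j$ count the users in $A_j$ that bid more than $p_j$. Every BP $j$ assents with quote $(p,n)$ and sells $A_j$. The exhibits are as follows.
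\begin{itemize}
\item For each $j$ with $p_j>r$, take a shortest chain $i_0,j_0,\dots,i_s,j_s=j$. If $s=0$, then $j$ and one other member of $N(i_0)$ include $i_0$ as a witness. If $s\ge1$, then $j$ echoes $i_s$.
\item For each $j$ with $n_j=q$, one user in $A_j$ is echoed by a member of its audience other than $j$.
\end{itemize}
These choices are possible because $\N$ is non-exclusive. Each $j$ accounts for at most two exhibits in any one block, so each block fits in $q+2m+2m=k$ slots. When $s\ge1$, BP $j_{s-1}$ has the same price as $j$ and a strictly shorter chain. Following these steps backward from $j$ therefore traces out a documented chain. Hence the intended allocation is certified, and by (C1) it pays BP $j$ exactly $q(p_j-r)$.

\paragraph{The BP-symmetric setting.}
Here a shorter format allows $q=k-4$. In the intended allocation, BP $j$ sells the eligible transactions of ranks $(j-1)q+1,\dots,jq$, as far as they exist. The common price is the bid of the eligible transaction of rank $mq+1$, which every BP includes as a witness. If there is no such transaction, the price is $r$. BP $j+1$ (modulo $m$) echoes one sale of BP $j$, if it has any. We accordingly restrict an assenting block to two exhibits and two numbers. The numbers are a common price and a total count $\bar n$, which stands for $n_j=\min\{q,(\bar n-(j-1)q)^+\}$. All other rules are unchanged, and the proofs below cover both formats.

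\subsection{Incentive and Welfare Guarantees for VCG-W}

\begin{theorem}[Main Theorem]\label{t:main}
Let $m\ge3$ and let $\N$ be non-exclusive. Let $q=k-4m$, or $q=k-4$ in the BP-symmetric setting, and assume $q\ge1$. For all $0<\gamma<r$:
\begin{itemize}
\item[(a)] VCG-W is DSIC, OCA-proof, and fully BPIC.
\item[(b)] No coalition of fewer than $m$ BPs can raise its total payoff by more than $\gamma$ by deviating from the intended allocation.
\item[(c)] With truthful bids, every correlated equilibrium among the BPs has welfare at least $\frac qk\OPT-rmq$ with probability~$1$.
\end{itemize}
\end{theorem}

The proof has two parts. The first shows that nobody wants to leave the intended outcome. The second shows that the BPs can sustain no other outcome.

\paragraph{Stability of the Intended Outcome.}
We first check the budget, together with the incentives of users and of the grand coalition.

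\begin{lemma}\label{l:users}
VCG-W burns at least $r|T|$ in every allocation, and exactly $r|T|$ in a certified one. It is DSIC and OCA-proof.
\end{lemma}

\begin{proof}
The claim about the burn is immediate for certified allocations. Otherwise, each confirmed transaction $i$ pays $b_i>r$. Suppose there is a low dissenter $j$. Charge $\rho_j-r$ to each sale counted in $\Pi_j(A_j)$, and charge the bounty to a transaction with bid $\beta$. A counted sale bids at least $\rho_j$, and the bounty is at most $(\beta-\rho_j)^+$. So no transaction is charged more than $b_i-r$, and the burn is at least $r|T|$.

Suppose the BPs produce a Vickrey outcome. By Lemma~\ref{l:vickrey}(c), the utility of user $i$ equals the surplus of the chosen assignment, evaluated with $v_i$ in place of $b_i$, minus $\Phi_{-i}$. Bidding $v_i$ maximizes the first term, and the second does not depend on $b_i$. Hence VCG-W is DSIC.

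In any joint deviation, the confirmed users can be divided among BPs in their audiences with at most $q$ per BP. At least $r$ is burned for each of them. The joint utility is therefore at most the maximum surplus at the true valuations. Truthful bids and the intended allocation attain this bound.
\end{proof}

A user also gains nothing from submitting extra bids. The assignable sets of users form a matroid, so a user wins and pays a threshold price when its bid exceeds that threshold. Adding other bids can only raise the threshold.

The next lemma says that each BP is essentially a price taker and that selling a shill is costly. Recall that the function $\Pi_j$ depends only on the blocks of the other BPs.

\begin{lemma}[Payoff Bounds]\label{l:bounds}
Suppose BP $j$ sells a set $X$ of users and $s$ shills.
\begin{itemize}
\item[(a)] If $s=0$ and $j$ dissents with ask $\eps$, its payoff is at least $(1-\eps^2)\Pi_j(X)$.
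\item[(b)] Its payoff is at most $\Pi_j(X)-sr$ plus its bounty, if any. The bounty is at most $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), if $J\sm\{j\}$ agrees, then $j$ is the only dissenter and hence the low one. Otherwise $\Pi_j(X)=0$. For (b), the revenue of $j$ is always at most $\Pi_j(A_j)$ plus its bounty. Each shill that it sells pays at least $r$. A shill that is counted in $\Pi_j(A_j)$ contributes $\rho_j-r$ and pays at least $\rho_j$.
\end{proof}

\begin{prop}[VCG-W Is BPIC]\label{p:bpic}
The intended allocation is a Nash equilibrium, and no coalition of fewer than $m$ BPs can gain more than $\gamma$ by deviating from it.
\end{prop}

\begin{proof}
Let $(A^*,p)$ be the intended Vickrey outcome. Suppose only $j$ deviates. Then $\rho_j=p_j$, so $\Pi_j(X)\le q(p_j-r)$ for every possible set $X$ of sales. By Lemma~\ref{l:bounds}(b) and $\gamma<r$, a profitable deviation must be an upheld dissent that sells no shills.

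No such dissent exists. The other BPs agree, and (U1) would contradict (C2). Next, every $i\in D_j$ is assigned in $A^*$. If $j$ sells $i$, this follows from (C3), because $j\in N(i)$ and $b_i>p_j$. If another BP echoes $i$, it follows from the inclusion rule. As no other BP sells $i$, we get $i\in A^*_j$. Thus $|D_j|\le n_j$, and (U2) fails. Finally, if $n_j=q$, then some member of $A_j^*$ is echoed by another BP. It belongs to $D_j$, so (U3) fails.

Now let a coalition deviate while some BP plays its intended block. If the result is certified, the prices are $p$, and each BP $j$ receives at most $q(p_j-r)$. Otherwise, only the low dissenter $j$ is paid. We have $\rho_j\in\{r,p_j\}$, so it receives at most $q(p_j-r)+\gamma$.
\end{proof}

\paragraph{Uniqueness of the Equilibrium Outcome.}
The following statement is the core of the proof.

\begin{theorem}[Every Equilibrium Is a Vickrey Outcome]\label{t:ce}
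Let $m\ge3$, and fix the bids and a correlated equilibrium. With probability~$1$, no shill is confirmed. If some user is eligible, then with probability~$1$ the allocation is certified, and its sales and quoted prices form a Vickrey outcome.
\end{theorem}

\begin{proof}
Let $b^*$ be the highest user bid (zero if there are no users), and let $L=qb^*$. Then $\Pi_j(X)\le L$ for every set $X$ of at most $q$ users.

\medskip\noindent\emph{Step 1: no shill is sold.}
Fix $\eps\in(0,1]$ with $\eps^2L<r-\gamma$. Consider the following deviation by BP $j$. Whenever its block sells a shill, it instead dissents with ask $\eps$ and sells only the users that the block sold. By Lemma~\ref{l:bounds}, this gains at least $r-\gamma-\eps^2L>0$ whenever it applies, whatever the other blocks are. It must therefore apply with probability zero.

From now on we consider only allocations in which no shill is sold. We assume that a highest bidder $i^*$ is eligible, and we fix distinct BPs $g_1,g_2\in N(i^*)$.

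\medskip\noindent\emph{Step 2: no BP has a grievance.}
Suppose $j$ assents with prices $P$ and sales $A_j$. Call a set $X\subseteq S_j$ of at most $q$ eligible users \emph{safe} if at least $|A_j|$ of its members bid at least $P_j$. Safety depends only on $j$'s own block, and $A_j$ itself is safe.

For fixed $j$, $X$, and $\eps$, consider this deviation: whenever $j$ assents and $X$ is safe, it instead dissents with sales $X$ and ask $\eps$. Let $G_\eps$ be the resulting gain, as a function of the original allocation. When the deviation applies, the original payoff of $j$ is at most $\Pi_j(X)$. Indeed, it is $(P_j-r)|A_j|$ if the allocation is certified and zero otherwise. Lemma~\ref{l:bounds}(a) therefore gives $G_\eps\ge-\eps^2L$ everywhere.

Say that $j$ has a \emph{grievance} at an allocation if, for some $X$, we have $\liminf_{\eps\to0}G_\eps/\eps>0$ at that allocation. The equilibrium condition gives $\mathbf{E}[G_\eps]\le0$. We apply Fatou's lemma to the nonnegative functions $G_\eps/\eps+\eps L$ along $\eps=1,\frac12,\frac13,\dots$, and obtain
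\[
\mathbf{E}\Big[\liminf_{\eps\to0}G_\eps/\eps\Big]\le0 .
\]
The integrand is nonnegative, so it vanishes almost surely. There are finitely many pairs $(j,X)$. Hence, with probability~$1$, no BP has a grievance.

\medskip\noindent\emph{Step 3: allocations without grievances.}
Fix such an allocation. We show that either $g_1$ and $g_2$ both dissent, or the allocation is certified and yields a Vickrey outcome. We use the following observation.
\begin{quote}
$(*)$ If $j$ assents, and either $T\ne\emptyset$ or $j\in\{g_1,g_2\}$, then $J\sm\{j\}$ agrees.
\end{quote}
To see this, suppose $J\sm\{j\}$ does not agree. Then $j$ earns zero. Take $X=A_j$ if $T\neq\emptyset$, and $X=\{i^*\}$ otherwise. This set is safe. For all small $\eps$, dissenting with $X$ makes $j$ the low dissenter. The dissent is upheld and earns $\eps\min\{\gamma,\beta-r\}$, where $\beta>r$. This is a grievance, which proves $(*)$.

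Suppose now that one of the two BPs assents, say $g_1$. By $(*)$, $J\sm\{g_1\}$ agrees. In particular $g_2$ assents, so $J\sm\{g_2\}$ agrees as well. Since $m\ge3$, these two sets share a BP $h$, and so all quotes are equal. Call the common quote $(P,n)$. The only sales that could still overlap are those of $g_1$ and $g_2$. An overlap would make $T$ non-empty and contradict $(*)$ for $h$. Thus $J$ agrees.

If the allocation is not certified, then some $j$ has $P_j>r$. This BP has $q$ sales and earns zero. Dissenting with $A_j$ would earn at least $(1-\eps^2)q(P_j-r)$, which is a grievance. So the allocation is certified.

We next show that $(A,P)$ is competitive. The block format guarantees (C1) and the first inequality of (C2). If another condition fails, then there are a BP $j$ and a user $i\in S_j\sm A_j$ with $b_i>P_j$, such that $i$ is either unsold or sold at a price above $P_j$. In each case below we give a safe set $X$ for which the dissent of $j$ is upheld.
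\begin{enumerate}
\item \emph{User $i$ is sold at a price above $P_j$.} Add $i$ to $A_j$, removing any one sale if $|A_j|=q$. Then (U1) holds.
\item \emph{User $i$ is unsold and $n_j<q$.} Add $i$ to $A_j$. If $|A_j|=q$, remove a sale that bids exactly $P_j$. Then $D_j$ contains $i$ and the $n_j$ original sales that bid more than $P_j$, so (U2) holds.
\item \emph{User $i$ is unsold, $n_j=q$, and another BP echoes some $x\in A_j$.} Replace $x$ by $i$. The echo keeps $x$ in $D_j$, so $D_j\supseteq A_j\cup\{i\}$ and (U2) holds.
\item \emph{User $i$ is unsold, $n_j=q$, and no other BP echoes a member of $A_j$.} Take $X=A_j$, so that $D_j\supseteq A_j$. If $D_j=A_j$, then (U3) holds. Otherwise (U2) holds.
\end{enumerate}
In every case $X$ contains a bid above $P_j$. The dissent therefore earns at least the original payoff plus a positive multiple of $\eps$. This is a grievance, so $(A,P)$ must be competitive.

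Finally, each transaction of a documented chain appears in two blocks. It therefore belongs to a user, and every BP that exhibits it is in that user's audience. So documented chains are chains, and $(A,P)$ is a Vickrey outcome.

\medskip\noindent\emph{Step 4: dissenters undercut each other.}
Let $E$ be the event that $g_1$ and $g_2$ both dissent. It remains to show that $E$ has probability zero. Suppose not. By Steps~2 and~3, almost surely nobody dissents outside $E$.

Let $\lambda=\min\{\gamma,b^*-r\}>0$. On $E$, no set $J\sm\{j\}$ agrees. A low dissenter with ask $\eps$ thus earns at most $\lambda\eps$, with equality if it sells $i^*$. All other BPs earn zero. Let $\eps_{\min}$ be the smallest ask, and let $M>0$ be its essential supremum on $E$.

For $j\in\{g_1,g_2\}$, consider this deviation: whenever $j$ dissents with ask $\eps$, it instead dissents with sales $\{i^*\}$ and ask $\min\{\eps,2M/3\}$. On $E\cap\{\eps_{\min}\le2M/3\}$ it loses nothing. If it was the low dissenter its ask is unchanged, and otherwise it was earning zero. The event $E\cap\{\eps_{\min}>2M/3\}$ has positive probability. On this event, either BP earns $2\lambda M/3$ by deviating alone, while the original payoffs of the two sum to at most $\lambda M$ almost surely. The expected gains of the two deviations thus have a positive sum. One of them is profitable, a contradiction.
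\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:users} and Proposition~\ref{p:bpic} give DSIC, OCA-proofness, BPIC, and part~(b). Consider a correlated equilibrium, and apply Theorem~\ref{t:ce}. If no user is eligible, then almost surely nothing is confirmed and all payoffs are zero, as in the intended allocation. Otherwise, the result is almost surely a certified Vickrey outcome. By Lemma~\ref{l:vickrey}(b) and (d), it pays each BP $j$ exactly $q(p_j-r)$ and confirms the intended multi-set of bids. So VCG-W is fully BPIC.

For part~(c), take a placement of users that attains $\OPT$, and keep the $q$ most valuable users of each block. At most $mq$ users remain, with total value at least $\frac qk\OPT$. The eligible ones among them form an assignment with surplus at least $\frac qk\OPT-rmq$. A Vickrey outcome has at least this much surplus, and its welfare is at least its surplus.
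\end{proof}

The proof of DSIC used only that the BPs produce some Vickrey outcome. Truthful bidding therefore remains dominant however the BPs' choice of equilibrium depends on the bids. Combining Theorem~\ref{t:main} with Theorems~\ref{t:exclusive} and~\ref{t:loss} gives a characterization. Say that a TFM \emph{serves} an audience if it confirms a user in some instance in which all users have that audience.

\begin{corollary}[Two Producers per Transaction Are Necessary and Sufficient]
Let $m\ge3$ and $k>4m$. There is a DSIC, OCA-proof, and strongly BPIC TFM that serves every audience in $\N$ if and only if $\N$ is non-exclusive. If $\N$ consists of all sets of at least two BPs, the best welfare guarantee of such a TFM, up to an additive constant, is a $1-\Theta(m/k)$ fraction of $\OPT$.
\end{corollary}

\begin{remark}[Where the Assumptions Are Used]
The assumption $m\ge3$ is used only in Step~3, to show that BPs who all assent must agree. For $m=2$, VCG-W is still DSIC, OCA-proof, and BPIC. In that case every correlated equilibrium almost surely either yields a Vickrey outcome or pays both BPs zero.

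The fact that a transaction in two blocks belongs to a user is needed only in the last paragraph of Step~3. If BPs could exhibit one another's shills, every correlated equilibrium would still be competitive and would still maximize surplus. Only the minimality of the prices would be lost.
\end{remark}

\subsection{Shills in the Bidding Stage}

A BP might also pose as a user, so that its shills reach the other BPs. By Proposition~\ref{p:timing}, this cannot be deterred if the BP already knows all the bids. If it does not, competition helps again. The BP collects only a $1/m$ share of a price increase, but it pays the full price when another BP sells its shill. For the next result we assume that the BPs are numbered in a uniformly random order after bidding closes.

\begin{prop}[Broadcast Shills Are Unprofitable]\label{p:broadcast}
Consider the BP-symmetric setting. Suppose the valuations are independent, with distribution functions $F_i$, densities $f_i$, and finite means, and that
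\[
v f_i(v)\ \ge\ \frac{1-F_i(v)}{m-1}\qquad\text{for all $i$ and all } v>r .
\]
Suppose users bid truthfully and the other BPs follow the inclusion rule. Then a BP cannot raise its expected payoff by submitting shills as a user before seeing the bids, whatever block it chooses afterward.
\end{prop}

\begin{proof}
Fix the shills that the BP submits. In the resulting intended allocation, let $p$ be the common price, let $w$ be the number of winning genuine users, and let $s$ be the number of winning shills. Apply Proposition~\ref{p:bpic} with these shills treated as users. Before paying for them, the BP earns at most $q(p-r)=(w+s)(p-r)/m$.

Each winning shill is sold by another BP with probability $1-1/m$. It then pays at least $p$, whether or not the allocation is certified. Given the valuations, $m$ times the BP's expected payoff is therefore at most
\[
(w+s)(p-r)-(m-1)sp\;=\;w(p-r)-s\,\psi(p),\qquad\text{where }\psi(x)=(m-2)x+r .
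\]

Let $t_i\le t_i'$ be the threshold prices of user $i$ without and with the shills. Both are at least $r$ and are independent of $v_i$. At most $s$ users are displaced by shills, and each of them has value at most $p$. So $s\,\psi(p)\ge\sum_i\psi(v_i)\mathbf 1[t_i<v_i<t_i']$. Writing $H_i(t)=(t-r)(1-F_i(t))$, we conclude that $m$ times the expected payoff is at most
\[
\sum_i\mathbf{E}\left[H_i(t_i')-\int_{t_i}^{t_i'}\psi(v)f_i(v)\,dv\right].
\]
The hypothesis gives $H_i'(v)=1-F_i(v)-(v-r)f_i(v)\le\psi(v)f_i(v)$ for almost all $v>r$. The sum is thus at most $\sum_i\mathbf{E}[H_i(t_i)]$, which is $m$ times the expected payoff from honest behavior.
\end{proof}

The hypothesis says that demand has elasticity at least $1/(m-1)$ above the base fee. For valuations that are uniform on $[0,1]$, it holds as soon as $r\ge1/m$.

VCG-W settles an existence question, and it is not meant to be deployed as it stands. It needs the BPs to know the bids and audiences. One faulty block causes users to pay their bids. Step~4 also relies on there being no smallest ask, a feature that it shares with the integer games criticized by Jackson~\cite{Jac92}. It remains open how much of Theorem~\ref{t:main} can be kept with private mempools, faulty BPs, or finitely many messages.

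\appendix

\section{Supplementary Material for Section~\ref{s:main}}

\subsection{Proof of Lemma~\ref{l:vickrey}}\label{a:vickrey}

\paragraph{Part (a).}
Let $A$ maximize surplus. Draw an arc $h\to j$ between distinct BPs if some user in $A_h$ has $j$ in its audience. An unassigned eligible user $\ell$ \emph{reaches} $j$ if there is a directed path, possibly of length zero, from a member of $N(\ell)$ to $j$. Let $P_j$ be the highest bid of such a user that reaches $j$, or $r$ if there is none.

Suppose $\ell$ reaches $j$ along a simple path. We can give $\ell$ to the first BP of the path and move one user along each arc. Then $j$ holds one extra user, and all other loads are unchanged. Since $A$ is optimal, we must have $|A_j|=q$ and $b_i\ge b_\ell$ for all $i\in A_j$. This gives (C1) and the first inequality of (C2). Prices are nondecreasing along arcs, which gives the rest of (C2). Condition (C3) holds by the definition of $P$.

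If $P_j>r$, take a user $\ell$ with $b_\ell=P_j$ that reaches $j$ along a simple path. Every BP on the path has price at least $b_\ell$ and at most $P_j$. The path therefore defines a chain to $j$.

\paragraph{Part (b).}
Let $(A,P)$ be a Vickrey outcome and let $(A',P')$ be competitive. By symmetry, it suffices to show that $P\le P'$. Suppose that $\tau:=P_j>P'_j$ for some $j$, and let
\[
U=\{h\in J: P'_h<\tau\le P_h\}.
\]
Then $j\in U$, and each $h\in U$ has $|A_h|=q$ because $\tau>r$. Take a chain to $j$, and let $j_a$ be its first BP in $U$. The user $i_a$ is either unassigned with bid $\tau$, or assigned at price $\tau$ to a BP outside $U$. Hence the set $Y=\{i_a\}\cup\bigcup_{h\in U}A_h$ has $q|U|+1$ members.

Each $i\in Y$ bids at least $\tau$ and has a member of $U$ in its audience. By (C2) and (C3) for $(A',P')$, it is assigned in $A'$ to some BP $g$ with $P'_g<\tau$. By (C2) and (C3) for $(A,P)$, every BP $g\in N(i)$ has $P_g\ge\tau$. So $g\in U$. Thus $A'$ assigns $q|U|+1$ users to $U$, a contradiction.

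\paragraph{Part (c).}
Set $u_i=b_i-P_j$ for $i\in A_j$, and $u_i=0$ for unassigned $i$. By (C2) and (C3), we have $u_i\ge\max\{0,b_i-P_h\}$ for all $h\in N(i)$. The surplus of any assignment $A'$ is therefore at most
\[
\sum_{i\text{ assigned in }A'}u_i+q\sum_{h\in J}(P_h-r).
\]
By (C1), equality holds for $A$. So $A$ maximizes surplus, and $\Phi_{-i}\le\Phi-u_i$. Up to this point we have used only that $(A,P)$ is competitive.

For the reverse inequality, let $i\in A_j$ and remove $i$. If $P_j>r$, fill the vacancy along a chain to $j$, which brings in a user with bid $P_j$. In either case the new surplus is $\Phi-(b_i-r)+(P_j-r)=\Phi-u_i$.

\paragraph{Part (d).}
The assignable sets of users form a transversal matroid, and the weights $b_i-r$ of eligible users are positive. In a matroid with positive weights, all maximum-weight independent sets have the same multi-set of weights (see, e.g.,~\cite[Appendix A.1]{GHR25}). \qed

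\subsection{Proofs of Theorems~\ref{t:exclusive} and~\ref{t:loss} and Proposition~\ref{p:timing}}\label{a:lower}

Fix a DSIC and OCA-proof TFM and distinct audiences $N_1,\dots,N_d\in\N$. We consider only instances whose users have these audiences. The \emph{count} of an allocation is the vector $\kappa\in\mathbb{Z}_{\ge0}^d$ in which $\kappa_a$ is the number of confirmed users with audience $N_a$. Let $K$ be the set of counts that the coalition of all users and BPs can achieve in some instance. This set is finite, since at most $mk$ transactions are confirmed.

Let $w\in\mathbb{R}^d_{>0}$ be such that $w\cdot\kappa$ has a unique maximizer $\kappa^*$ in $K$. Such vectors $w$ are dense. A \emph{$V$-instance} has, for each $a$, at least $\kappa^*_a$ users with audience $N_a$, and all users with that audience have value $Vw_a$. Let $I_V$ be the $V$-instance with exactly $\kappa^*_a+1$ such users for each $a$. For an instance $I$, let $R(I)$ be the total payoff of the BPs under truthful bids and the intended allocation. It equals the users' payments minus the burn.

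\begin{lemma}[Price-Setting Bids Must Appear Twice]\label{l:twice}
The following statements hold under truthful bids for all sufficiently large $V$.
\begin{itemize}
\item[(a)] In every $V$-instance, the intended allocation has count $\kappa^*$. In particular, $I_V$ has exactly one unconfirmed user $\ell_a$ with each audience $N_a$.
\item[(b)] If $\kappa_a^*\ge1$, then $R(I_V\sm\{\ell_a\})<R(I_V)$.
\item[(c)] If $\kappa_a^*\ge1$ and the TFM is strongly BPIC, then $\ell_a$ appears in at least two blocks of the intended allocation of $I_V$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\min_aw_a]$ such that $w\cdot\kappa\le w\cdot\kappa^*-\delta$ for all other $\kappa\in K$. Fix one allocation with count $\kappa^*$ that the grand coalition can achieve, and let $c$ be its burn. The coalition can reproduce this allocation with any choice of $\kappa^*_a$ users from each audience. The chosen users copy the bids of the confirmed users, and shills replace all other transactions. Let $Z=Vw\cdot\kappa^*$, and assume that $V\delta>c(mk+2)$.

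(a) In a $V$-instance, the coalition can obtain joint utility $Z-c$. Any count other than $\kappa^*$ gives at most $Z-V\delta<Z-c$. By OCA-proofness, the intended allocation has count $\kappa^*$ and burn at most $c$.

(b) We first show that, for every index $e$, a confirmed user in $I_V$ with audience $N_e$ pays at least $Vw_e-c$. Suppose it pays $y<Vw_e-c$, and change its value to some $v'\in(y,Vw_e-c)$. It could obtain positive utility by bidding $Vw_e$, so by DSIC it is confirmed when it bids $v'$. The joint utility is then at most $Z-(Vw_e-v')<Z-c$. But enough other users remain for the coalition to obtain $Z-c$. This contradicts OCA-proofness. At most $mk$ users are confirmed, and so
\[
R(I_V)\ge Z-c(mk+1).
\]

Now let $I'=I_V\sm\{\ell_a\}$. By (a), all $\kappa^*_a$ of its users with audience $N_a$ are confirmed. Take one of them, $i$, and change its value to any $v'>V(w_a-\delta)+c$. The coalition can then obtain $Z-Vw_a+v'-c>Z-V\delta$. An allocation that does not confirm $i$ has a count other than $\kappa^*$, and gives at most $Z-V\delta$. So $i$ is confirmed when it bids $v'$, and it pays at most $v'$. By DSIC, it pays at most $V(w_a-\delta)+c$ in $I'$. Every other confirmed user pays at most its value. Hence
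\[
R(I')\le Z-V\delta+c<Z-c(mk+1)\le R(I_V).
\]

(c) The intended allocation $B$ of $I_V$ is a Nash equilibrium. Suppose $\ell_a$ appears in at most one of its blocks. Define an allocation $B'$ for $I'$ by replacing $\ell_a$, if it appears, with a shill that has the same bid and belongs to the producer of that block. The on-chain rules treat $B$ and $B'$ alike. The new shill is unconfirmed and pays nothing, so every BP has the same payoff in both allocations.

Every unilateral deviation from $B'$ in $I'$ is also available as a deviation from $B$ in $I_V$, and it gives the deviator the same payoff. So $B'$ is a Nash equilibrium of $I'$. Its total payoff is $R(I_V)>R(I')$. It is therefore neither equivalent to nor Pareto dominated by the intended allocation of $I'$, which contradicts strong BPIC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exclusive}]
Take $d=1$, $N_1=\{j\}$, and $w=1$. A user with this audience can appear in only one block. Lemma~\ref{l:twice}(c) thus forces $\kappa^*=0$, which means that $K=\{0\}$.
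\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loss}]
Take $d=m-1$ and $N_a=\{1,a+1\}$. Let $w_{\max}$ and $w_{\min}$ be the largest and smallest entries of $w$, and let $s$ be the number of indices $a$ with $\kappa^*_a\ge1$. Consider the intended allocation of $I_V$. By Lemma~\ref{l:twice}(c), the block of BP~1 contains at least $s$ unconfirmed users. The block of BP $a+1$ contains at most $k$ confirmed users, all with audience $N_a$. Therefore
\[
w\cdot\kappa^*\le(k-s)\,w_{\max}+k\sum_{a:\,\kappa^*_a\ge1}w_a .
\]

Now take the $V$-instance with $2k$ users in each audience. (Note that $\kappa^*_a\le 2k$.) Its optimal welfare is $\OPT=Vk(w_{\max}+\sum_aw_a)$. By Lemma~\ref{l:twice}(a), the TFM obtains $Vw\cdot\kappa^*$. The fraction of $\OPT$ that it loses is at least
\[
\frac{s\,w_{\max}+(d-s)\,k\,w_{\min}}{k\,(w_{\max}+\sum_aw_a)}\ \ge\ \frac{d\cdot\min\{w_{\max},\,k\,w_{\min}\}}{k\,(w_{\max}+\sum_aw_a)} .
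\]
At $w=(d,1,\dots,1)$, the right-hand side equals $\frac{d\min\{d,k\}}{k(3d-1)}$, which is strictly greater than $\frac13\min\{1,d/k\}$. By continuity, the same is true at a nearby $w$ that has a unique maximizer in $K$. Since $V$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:timing}]
Let $N_1,\dots,N_d$ list all of $\N$. The TFM sometimes confirms a user, so $\kappa^*_a\ge1$ for some $a$. By Lemma~\ref{l:twice}(b), some BP has a strictly higher payoff in $I_V$ than in $I_V\sm\{\ell_a\}$. In the latter instance, that BP gains by posing as the user $\ell_a$, who is not confirmed and pays nothing.
\end{proof}

\end{document}
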